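\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}

\title[Lower bounds for Chern numbers]{Sharp lower bounds for the Chern numbers of projective manifolds of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 3$ and degree $d$, with $d$ large with respect to $n$. We prove that
$$K_X^n\geq -2d\left(\frac dn-n-1\right)^{n-1},\qquad
\chi(\omega_X)\geq (-1)^n-\binom{d/n-1}{n},$$
and we give the analogous bound for every Chern number of the cotangent bundle of $X$. In each case, equality holds exactly when $X$ is the Segre product of a line and a hypersurface of $\PP^n$. For surfaces, the two displayed bounds are due to Di Gennaro and Franco, and to Di Gennaro, respectively.
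\end{abstract}

\maketitle

Given integers $n\geq 2$ and $d\geq 1$, denote by $\cX(n,d)$ the set of all smooth irreducible varieties of dimension $n$ and degree $d$, lying in a complex projective space of any dimension. A classical problem asks for the extreme values of the numerical invariants of $X$, as $X$ varies in $\cX(n,d)$. Upper bounds of Castelnuovo type were found by Harris \cite{H} for the geometric genus, by Di Gennaro \cite{D1} for $K_X^n$, and by Zak \cite{Z} for Chern numbers and Betti numbers. They are of order $d^{n+1}$.

Less is known in the opposite direction. For a surface $X$ of large degree, Di Gennaro and Franco \cite{DF} proved that $K_X^2\geq -d(d-6)$, and Di Gennaro \cite{D3} proved that $\chi(\cO_X)\geq -d(d-6)/8$. Both bounds are attained precisely by the Segre products of a line and a plane curve. As far as we know, no sharp lower bound was available for $n\geq 3$. Here we solve this problem in every dimension, and for all the Chern numbers at once.

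The statement requires some notation. By a {\it basic invariant} we mean one of the functions
$$\Phi(X)=c_{i_1}(\Omega^1_X)\cdots c_{i_r}(\Omega^1_X)\qquad (i_j\geq 1,\quad i_1+\dots+i_r=n),$$
or the function $\Phi(X)=\chi(\omega_X)$. We attach to $\Phi$ two numbers $\alpha$ and $r$. In the first case $\alpha=1$ and $r$ is the number of factors. In the second case $\alpha=1/(n+1)!$ and $r=(n+1)/2$. So we always have $1\leq r\leq n$.

By a {\it Segre product} we mean a variety $\PP^1\times Y\subset\PP^1\times\PP^n\subset\PP^{2n+1}$, where $Y\subset\PP^n$ is a smooth hypersurface. If $Y$ has degree $k$, then the product has degree $nk$, and $\Phi(\PP^1\times Y)$ is a polynomial in $k$, which we denote by $P_\Phi(k)$. The class $c_i(\Omega^1_Y)$ is the $i$-th power of the hyperplane class, multiplied by a monic polynomial of degree $i$ in $k$. Moreover $\chi(\omega_Y)=\binom{k-1}{n}-(-1)^n$. It follows that
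\begin{equation}
P_\Phi(k)=-2\alpha r\,k^n+O(k^{n-1}).\tag{0.1}
\end{equation}

\begin{theorem}
For every $n\geq 3$ there is an integer $d_0(n)$ such that, for every $d\geq d_0(n)$, every $X\in\cX(n,d)$ and every basic invariant $\Phi$, the following hold:

\smallskip
(a) $\Phi(X)\geq P_\Phi(d/n)$;

\smallskip
(b) equality holds if and only if $X$ is a Segre product;

\smallskip
(c) if $X$ is not a Segre product, then $\Phi(X)>(1-\epsilon)P_\Phi(d/n)$, where $\epsilon=1/(2n^n)$.
\end{theorem}

Thus a single family is extremal for all these invariants, and by (c) it is separated from all other varieties by a gap of order $d^n$.

As in \cite{DF}, we begin by using Castelnuovo--Halphen theory. It shows that a variety with very negative $\Phi$ is a divisor on a variety $V$ of bounded degree. The difficulty is to identify $V$, which may have arbitrary singularities. We do this by means of three lemmas. From now on $H$ denotes the hyperplane class, $K$ the canonical class of $X$, and $g$ the sectional genus of $X$. We put
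$$L=K+2nH,\qquad \ell_i=L^iH^{n-i}.$$

\begin{lemma}
Fix integers $n\geq 2$, $s\geq 1$ and $c\geq 0$. Let $V\subset\PP^N$, with $N\geq n+2$, be an integral variety of dimension $n+1$ and degree $s$. Let $X\in\cX(n,d)$ be contained in $V$, with $d$ large with respect to $n$, $s$ and $c$. Then $X\not\subset\operatorname{Sing}V$, and
\begin{equation}
g\leq \frac{d^2}{2s}+O(d),\tag{2.1}
\end{equation}
with a constant depending only on $s$. If moreover $V$ is a cone, or if $g\geq d^2/(2s)-cd$, then $K-mH$ is effective for some integer $m\geq d/(2s)$.
\end{lemma}

Inequality (2.1) is known, in a more precise form: see \cite{CCD} and the Lemma in \cite{D2}. What we need is the last assertion, which says that near equality in (2.1) makes $K$ very positive.

\begin{lemma}
Let $X\in\cX(n,d)$ and $\tau\in\{1,2\}$. If $K+\tau H$ is effective, then
$$K^n\geq -n\tau\,\ell_{n-1}-O(\ell_{n-2}),$$
with a constant depending only on $n$.
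\end{lemma}

We call a variety of dimension $n+1$ a {\it scroll} if it is the birational image of a $\PP^n$-bundle over a smooth curve, under a morphism which embeds the fibres as linear spaces.

\begin{lemma}
Let $n\geq 3$, and let $V\subset\PP^{2n+1}$ be an integral nondegenerate variety of dimension $n+1$ and degree $s$, with $s^{n-1}\leq n^n$. Assume that $V$ is neither a cone nor a scroll. Then $n\leq 7$, $s=n+2$, and $V$ is normal and Gorenstein with $\omega_V\cong\cO_V(-n)$.
\end{lemma}

For the most familiar invariants, the Theorem takes the following form. We denote by $e(X)$ the topological Euler characteristic.

\begin{corollary}
Let $n\geq 3$, $d\geq d_0(n)$ and $X\in\cX(n,d)$. Put $k=d/n$. Then
$$K^n\geq -2d(k-n-1)^{n-1},\qquad (-1)^n\chi(\cO_X)\geq(-1)^n-\binom{k-1}{n},$$
$$(-1)^ne(X)\geq 2(-1)^n\left(n+1+\frac{(1-k)^{n+1}-1}{k}\right).$$
In particular, a smooth threefold of large degree satisfies
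$$K^3\geq-\frac{2d(d-12)^2}{9},\qquad \chi(\cO_X)\leq 1+\binom{d/3-1}{3},\qquad
e(X)\leq\frac{2d(d^2-12d+54)}{27}.$$
Each of these bounds is attained by the Segre products, and only by them.
\end{corollary}

We will use two standard facts throughout. First, let $E$ be a globally generated bundle on an $n$-fold, let $\mu$ be a monomial of weight $j$ in its Chern classes, and let $\nu$ be a product of $n-j$ nef divisors. The positivity of Schur polynomials (\cite{L}, Chapter 8) gives
\begin{equation}
0\leq \mu\cdot\nu\leq c_1(E)^j\cdot\nu.\tag{0.2}
\end{equation}
This applies to $\Omega^1_X(2)$, whose determinant is $L$. Second, since $K+(n+1)H$ is nef, so is $L-H$. Together with the Hodge type inequalities (\cite{L}, Section 1.6), this gives
\begin{equation}
d=\ell_0\leq\ell_1\leq\dots\leq\ell_n,\qquad \ell_i\leq d\,(\ell_1/d)^i,\qquad \ell_1=2g-2+(n+1)d.\tag{0.3}
\end{equation}
In particular $\ell_i=O(d^{i+1})$. We now come to the proofs, starting with the lemmas.

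\begin{proof}[Proof of Lemma 1]
A general projection maps $V$ finitely and birationally onto a hypersurface of degree $s$ in $\PP^{n+2}$. A partial derivative of its equation defines a hypersurface of degree $s-1$ which contains $\operatorname{Sing}V$ and does not contain $V$. Hence $X\not\subset\operatorname{Sing}V$ as soon as $d>s(s-1)$. Let $W$ be the normalization of $V$. The strict transform of $X$ in $W$ is finite and birational over the smooth variety $X$, so we may identify it with $X$.

We first make the following observation.

\smallskip
$(*)$ {\it If $X\sim mH+B$ on $W$, where $B$ is an effective Weil divisor not containing $X$, then $K-(m-n-2)H$ is effective.}

\smallskip
Indeed, a general projection $\varphi\colon W\to\PP^{n+1}$ is finite, and it is \'etale at the general point of $X$. So $K_W\sim-(n+2)H+R$, where $R$ is effective and does not contain $X$. The divisor $R+B$ defines a section of $\omega_W(X)\otimes\cO(n+2-m)$ which does not vanish along $X$. Since $W$ is Cohen--Macaulay in codimension two, the residue map
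$$\omega_W(X)\longrightarrow \mathcal{E}xt^1(\cO_X,\omega_W)=\omega_X$$
is defined outside a subset of codimension at least two in $X$. The residue of our section is nonzero, and it extends to $X$. This proves $(*)$.

Suppose that $V$ is a cone with vertex a point $p$, over an $n$-fold $V'$. Since $X$ is smooth and not linear, it is not a cone. So the projection from $p$ maps $X$ dominantly to $V'$, with a degree $m$ such that $ms=d$ or $ms=d-1$. Resolve $V$ by the natural $\PP^1$-bundle $\pi$ over a desingularization of $V'$, and let $E$ be the section contracted to $p$. As $H$ is trivial on $E$, the strict transform $\widetilde X$ satisfies
$$\widetilde X\sim mH+\pi^*(\widetilde X|_E),$$
and $\widetilde X|_E$ is effective. We push this relation forward to $W$ and apply $(*)$. This proves the assertion for cones.

Now let $V$ be arbitrary. Let $W_1\subset\dots\subset W_{n+1}=W$ be a flag of general linear sections, with $\dim W_j=j$. These varieties are normal and irreducible, and the genus $\gamma$ of $W_1$ is at most $s^2$. Let $\cI_j$ be the ideal sheaf of $X\cap W_j$ in $W_j$. For $j\geq 2$ we have exact sequences
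\begin{equation}
0\to\cI_j(t-1)\to\cI_j(t)\to\cI_{j-1}(t)\to 0.\tag{2.2}
\end{equation}
Put
$$e_j(t)=h^0(\cI_j(t))-h^1(\cI_j(t)).$$
By Mumford's vanishing theorem for normal varieties \cite{M}, $H^1(\cO_{W_j}(-1))=0$ for $j\geq2$. Consequently $e_j(-1)=0$ for $j\geq 2$, and $\chi(\cO_{W_2})\geq 1-\gamma$.

In the following estimates $0\leq t\leq 2d$, and $x_+=\max\{x,0\}$. Since $\chi(\cO_{W_1}(i))=si+1-\gamma$, we have
$$\chi(\cI_2(t))=\chi(\cO_{W_2}(t))-(dt+1-g)\geq \frac s2\Big(t-\frac ds\Big)^2+g-\frac{d^2}{2s}-O(d).$$
The line bundle $\cI_1(i)$ has degree $si-d$. So (2.2) yields
$$h^2(\cI_2(t))\leq\sum_{i>t}h^1(\cI_1(i))\leq\frac s2\Big(\frac ds-t\Big)_+^2+O(d).$$
Subtracting, we get
\begin{equation}
e_2(t)\geq \frac s2\Big(t-\frac ds\Big)_+^2+g-\frac{d^2}{2s}-O(d).\tag{2.3}
\end{equation}
As $e_2(0)\leq 0$, this proves (2.1).

Finally, assume that $g\geq d^2/(2s)-cd$. The first six terms of the cohomology sequence of (2.2) show that $e_j(t)-e_j(t-1)\geq e_{j-1}(t)$. Hence $e_j(t)\geq\sum_{i=0}^te_{j-1}(i)$ for $j\geq 3$. Starting from (2.3), we find
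$$e_{n+1}(t)\geq\frac{s}{(n+1)!}\Big(t-\frac ds\Big)_+^{n+1}-O(d^n),$$
with a constant depending on $n$, $s$ and $c$. This is positive for $t=\lceil d/s+d/(4s^2)\rceil$. For this $t$ we obtain $tH\sim X+B_1$ on $W$, where $B_1$ is effective of degree
$$\delta=st-d\leq \frac{d}{4s}+s<d.$$
Write $\varphi^*\varphi_*B_1=B_1+B$, so that $B$ is effective and $B_1+B\sim\delta H$. The hypersurface $\varphi(X)$ has degree $d>\delta$, and so $B$ does not contain $X$. Since $X\sim(t-\delta)H+B$ and $t-\delta\geq 3d/(4s)-s$, we conclude by $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma 2]
We use the following case of the extension theorem of Hacon and McKernan (\cite{HM}; see also \cite{CL}, Theorem 3.4). Let $S\subset X$ be a smooth prime divisor and $A$ an ample $\mathbf Q$-divisor, and suppose that $S$ is not contained in the stable base locus of $D=K+S+A$. Then the map $H^0(X,mD)\to H^0(S,mD|_S)$ is onto for all sufficiently divisible $m$.

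Let $S$ be a general hyperplane section, and let $t$ be a rational number with $\tau<t<2n$. Since $K+\tau H$ is effective, the theorem applies to $D=K+tH$, with $A=(t-1)H$. Therefore, for every $j\geq0$, the restriction of $H^0(X,mD+jH)$ to $S$ has dimension at least $h^0(S,mD|_S)$. Summing over $1\leq j\leq m(2n-t)$, we get
$$h^0(X,mL)\geq m(2n-t)\,h^0(S,mD|_S).$$
Letting $m\to\infty$, we obtain
\begin{equation}
\ell_n\geq n(2n-t)\operatorname{vol}(D|_S).\tag{3.1}
\end{equation}
Now $D=L-(2n-t)H$ is a difference of nef divisors. So the algebraic Morse inequality (\cite{L}, Theorem 2.2.15) gives
$$\operatorname{vol}(D|_S)\geq\ell_{n-1}-(n-1)(2n-t)\ell_{n-2}.$$
Substituting in (3.1) and letting $t\to\tau$, we have $\ell_n\geq n(2n-\tau)\ell_{n-1}-O(\ell_{n-2})$. On the other hand, by (0.3),
$$K^n=(L-2nH)^n=\ell_n-2n^2\ell_{n-1}+O(\ell_{n-2}).$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma 3]
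We have $n+1\leq s<2n$. If $s=n+1$, then $V$ has minimal degree, and so it is a scroll or a cone over the Veronese surface \cite{EH}. Hence $s\geq n+2\geq 5$. The general curve section of $V$ spans a $\PP^{n+1}$. By Clifford's Theorem, the hyperplane bundle on its normalization is nonspecial. So its geometric genus $\gamma$ satisfies
\begin{equation}
\gamma\leq s-n-1.\tag{4.1}
\end{equation}

We claim that the general surface section $T$ of $V$ is not covered by lines. Otherwise, since $s\geq 3$, exactly one line of $T$ would pass through its general point. The lines of $V$ through a general point $x$ form a closed subset of $\PP(T_xV)=\PP^n$, and this subset would meet a general line in exactly one point. So $V$ would contain exactly one $\PP^n$ through $x$, and it would be a scroll. This proves the claim.

We now use a classical adjunction argument (compare with \cite{Ha}). Let $\widetilde T$ be the minimal resolution of the normalization of $T$. If $K_{\widetilde T}+H$ were not nef, an extremal ray would provide one of the following: a $(-1)$-curve of degree $0$; a ruling by lines; an isomorphism $\widetilde T\cong\PP^2$ with $s\leq4$. All three are excluded, so $K_{\widetilde T}+H$ is nef. Intersecting with $H$ we get $\gamma\geq1$. By (4.1) we have $K_{\widetilde T}H=2\gamma-2-s<0$. So $\widetilde T$ is birationally ruled, and $K_{\widetilde T}^2\leq9$. Thus
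$$0\leq(K_{\widetilde T}+H)^2=K_{\widetilde T}^2+4\gamma-4-s\leq4\gamma+5-s,$$
and (4.1) gives
\begin{equation}
3s\geq4n-1.\tag{4.2}
\end{equation}

If $n\geq10$, then (4.2) implies $(s/n)^{n-1}\geq(13/10)^{n-1}>n$, against the hypothesis. If $3\leq n\leq 9$, one checks that $(1+3/n)^{n-1}>n$, so that $s<n+3$. Therefore $s=n+2$. Then $n\leq7$ by (4.2), and $\gamma=1$ by (4.1).

It follows that the general curve section of $V$ is a smooth elliptic normal curve. This curve is arithmetically Gorenstein with trivial canonical bundle. Hence $V$ is arithmetically Gorenstein with $\omega_V\cong\cO_V(-n)$. Being smooth in codimension one, $V$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem]
By (0.1), $P_\Phi(d/n)$ is negative for large $d$, so it is enough to prove (c). We assume that
\begin{equation}
\Phi(X)\leq(1-\epsilon)P_\Phi(d/n),\tag{1.1}
\end{equation}
and we show that $X$ is a Segre product. All implied constants will depend only on $n$. We write $c$ for a positive constant depending only on $n$, which may change from line to line.

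After a general projection, we may assume either that $X$ spans $\PP^{2n+1}$, or that $X\subset\PP^{2n}$. We put $N=2n+1$ or $N=2n$ accordingly. Nothing is lost in this reduction, because Segre products are linearly normal.

\smallskip
{\it Step 1: $X$ is a divisor on a variety of bounded degree.}
The difference between a Chern number of $\Omega^1_X$ and the same Chern number of $\Omega^1_X(2)$ is a combination of terms $H^j\mu$, where $j\geq 1$ and $\mu$ is a monomial in the Chern classes of $\Omega^1_X(2)$. By Riemann--Roch, the same is true of $\chi(\omega_X)-\chi(\omega_X(1))$. The Chern numbers of $\Omega^1_X(2)$ are nonnegative, and so is $\chi(\omega_X(1))$, by Kodaira vanishing. Hence (0.2) and (0.3) give $\Phi(X)\geq-O(\ell_{n-1})$. From (1.1) and (0.3) we deduce
\begin{equation}
\ell_{n-1}\geq c\,d^n,\qquad g\geq c\,d^2.\tag{1.2}
\end{equation}

We recall two classical results. The first is Halphen's bound (\cite{GP}, \cite{CCD}). An integral space curve of degree $d\gg\sigma$, lying on no surface of degree less than $\sigma$, has arithmetic genus at most $d^2/(2\sigma)+d(\sigma-4)/2+1$. The second is Roth's lifting theorem (\cite{R}, \cite{CC}). An integral variety of codimension two and degree $d>\sigma^2$ lies on a hypersurface of degree $\sigma$, provided that its general curve section lies on a surface of degree $\sigma$.

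By (1.2) and these results, there is an integer $\sigma=\sigma(n)$ such that the general projection of $X$ in $\PP^{n+2}$ lies on a hypersurface of degree $\sigma$. Intersect all the hypersurfaces of $\PP^N$ of degree $\sigma$ which contain $X$, and let $V\supset X$ be an irreducible component of this intersection. The general projection does not map $V$ dominantly to $\PP^{n+2}$, so $\dim V\leq n+1$. The degree $s$ of $V$ is at most $\sigma^N$, so $V\neq X$. Therefore $\dim V=n+1$, and Lemma 1 applies.

\smallskip
{\it Step 2: the leading terms of $\Phi$.}
Since $X\not\subset\operatorname{Sing}V$, there is a birational morphism $X'\to X$, with $X'$ smooth, which resolves the restriction to $X$ of the Gauss map of $V$. We omit pull-backs from the notation. On $X'$, the tangent spaces to $V$ define a subbundle $T'\subset T_{\PP^N}$ of rank $n+1$, which contains $T_X$. Put
$$M=T'/T_X,\qquad Q=T_{\PP^N}/T',\qquad \Omega'=(T')^\vee,\qquad \kappa=c_1(\Omega').$$
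Then $M$ is a line bundle, and we have
\begin{equation}
0\to M\to N_{X/\PP^N}\to Q\to0,\qquad c(\Omega^1_X)=\frac{c(\Omega')}{1-M},\qquad M=L-2nH-\kappa.\tag{1.3}
\end{equation}

At a general point of $X$, the variety $V$ is cut out transversally by $N-n-1$ cones of degree $s$. Their differentials give a generically bijective map $Q\to\cO(s)^{\oplus(N-n-1)}$. Hence $aH-c_1(\Omega'(2))$ is effective for some $a=O(1)$. Moreover $\Omega'(2)$ is globally generated. By (0.2), the product of $L^i$ with a monomial of weight $n-i$ in $H$ and in the Chern classes of $\Omega'$ is then $O(\ell_i)=O(d^{i+1})$. By (1.3), the same bound $O(d^{i+1})$ holds with $M^i$ in place of $L^i$.

So, up to $O(d^{n-1})$, only the following three numbers matter:
$$u=M^n,\qquad v=-\kappa\, M^{n-1},\qquad w=HM^{n-1}.$$
They satisfy
\begin{equation}
u=\ell_n+O(d^n),\qquad v=O(d^n),\qquad w=\ell_{n-1}+O(d^{n-1}).\tag{1.4}
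\end{equation}
In particular $w\geq cd^n$. By Riemann--Roch,
\begin{equation}
\begin{split}
\chi(K+tH)&=\int_{X'}\frac{e^M-1}{M}\,e^{\kappa+tH}\operatorname{td}(T')\\
&=\frac{u}{(n+1)!}+\frac{2tw-v}{2\cdot n!}+O(d^{n-1})
\end{split}\tag{1.5}
\end{equation}
for $t=0,1,2$. Furthermore $c_i(\Omega^1_X)=M^i+\kappa M^{i-1}+\cdots$, by (1.3). Hence every basic invariant satisfies
\begin{equation}
\Phi(X)=\alpha(u-rv)+O(d^{n-1}).\tag{1.6}
\end{equation}
Our assumption (1.1) now reads
\begin{equation}
u-rv\leq-2r(1-\epsilon)(d/n)^n+O(d^{n-1}).\tag{1.7}
\end{equation}
Together with (1.4), it implies
\begin{equation}
\ell_n=O(d^n).\tag{1.8}
\end{equation}

\smallskip
{\it Step 3: the degree of $V$.}
The bundle of first order jets of $\cO_X(1)$ is globally generated. Its $n$-th Chern class is $\sum_i(i+1)c_{n-i}(\Omega^1_X)H^i$, and therefore
\begin{equation}
u-v+2w\geq-O(d^{n-1}).\tag{1.9}
\end{equation}
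By (1.5) and Kodaira vanishing,
$$h^0(K+2H)=h^0(K+H)+w/n!+O(d^{n-1})>0.$$
So Lemma 2, together with (1.6) for the invariant $K^n$, gives
\begin{equation}
u-nv+2nw\geq-O(d^{n-1}).\tag{1.10}
\end{equation}
As $1\leq r\leq n$, a convex combination of (1.9) and (1.10) yields $u-rv+2rw\geq-O(d^{n-1})$. We compare this with (1.7), and we bound $w$ from above using (0.3) and (2.1). The result is
\begin{equation}
(1-\epsilon)\frac{d^n}{n^n}-O(d^{n-1})\leq w\leq\frac{d^n}{s^{n-1}}+O(d^{n-1}).\tag{1.11}
\end{equation}
Since $n^n/(1-\epsilon)<n^n+1$, it follows that $s^{n-1}\leq n^n$.

\smallskip
{\it Step 4: $V$ is not a cone, and $N=2n+1$.}
If $K-mH$ is effective, then $\ell_n\geq m\ell_{n-1}$, and so $m\leq O(1)$ by (1.2) and (1.8). In view of Lemma 1, $V$ is not a cone, and an inequality of the form $g\geq d^2/(2s)-O(d)$ is impossible.

Suppose that $N=2n$. We will derive such an inequality from the self-intersection formula, as Ellingsrud and Peskine \cite{EP} did for surfaces in $\PP^4$. Here $Q$ has rank $n-1$, and by (1.3) and Step 2 we have
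\begin{equation}
d^2=c_n(N_{X/\PP^{2n}})=M\,c_{n-1}(Q)=L\,c_{n-1}(Q)+O(d).\tag{1.12}
\end{equation}

Let $\vartheta$ be a general square matrix of order $2n+1$, regarded as a vector field on $\PP^{2n}$. These vector fields generate $Q$. So $\vartheta$ induces a section of $Q$ whose zero scheme is a reduced curve of class $c_{n-1}(Q)$. No component of this curve lies over $\operatorname{Sing}V$ or in the exceptional locus of $X'\to X$. Let $Z\subset X$ be its image.

Put $g_t=1+t\vartheta$. By Kleiman's transversality theorem, for general $t$ the intersection $X\cap g_t^{-1}V$ is a generically reduced curve of class $sH^{n-1}$ on $X$. Near a general point of any component of $Z$, let $f_1,\dots,f_{n-1}$ be local equations of $V$. Since $X\subset V$, the functions $f_i(g_tx)/t$ are regular on $X\times\mathbf A^1$ near $t=0$, and for $t=0$ they define $Z$. Hence each local component of their zero set has dimension two and dominates $\mathbf A^1$.

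This shows that $Z$ is contained in the limit, as $t\to0$, of the curves $X\cap g_t^{-1}V$. As $L$ is nef, we get $L\,c_{n-1}(Q)=LZ\leq s\ell_1$. By (1.12) and (0.3) we obtain $g\geq d^2/(2s)-O(d)$, a contradiction.

Therefore $V$ is nondegenerate in $\PP^{2n+1}$. In particular $s\geq n+1$.

\smallskip
{\it Step 5: $V$ is a scroll.}
Suppose not. By Lemma 3 we have $3\leq n\leq7$ and $s=n+2$, and $V$ is normal with $\omega_V\cong\cO_V(-n)$. The restriction of $(n+1)$-forms from $\PP^N$ to $V$ induces a nonzero map $\det\Omega'\to\cO_{X'}(-n)$. So $-\kappa-nH$ is effective. Intersecting with $L^{n-1}$ we find
\begin{equation}
v\geq nw-O(d^{n-1}).\tag{1.13}
\end{equation}

If $K+H$ is not effective, then $\chi(K+H)=0$, and (1.5) gives
$$u=\frac{n+1}{2}(v-2w)+O(d^{n-1}).$$
Substituting in (1.10) we get $v\leq2w+O(d^{n-1})$. This contradicts (1.13), because $n\geq 3$ and $w\geq cd^n$.

If $K+H$ is effective, then Lemma 2 gives $u-nv\geq-nw-O(d^{n-1})$. By (1.13),
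$$u-rv\geq-nw+(n-r)nw-O(d^{n-1})\geq-rw-O(d^{n-1}).$$
On the other hand, (1.7) and (1.11) give
$$u-rv\leq-2r\theta w+O(d^{n-1}),\qquad\text{where}\quad \theta=(1-\epsilon)\frac{(n+2)^{n-1}}{n^n}.$$
For $3\leq n\leq7$ one has $(n+2)^{n-1}/n^n\geq9^6/7^7>0.64$. So $\theta>1/2$, and we reach a contradiction again.

\smallskip
{\it Step 6: conclusion.}
Let $P\to V$ be a birational morphism from a $\PP^n$-bundle over a smooth curve, as in the definition of a scroll. Let $F$ be the class of a fibre, and let $\gamma\leq s^2$ be the genus of the base. A contracted curve would meet all the fibres, and $V$ would be a cone. So $P\to V$ is finite, and the strict transform of $X$ in $P$ is isomorphic to $X$.

Write $X\equiv kH-bF$ on $P$, so that $k\geq 0$ and $d=ks-b$. By adjunction, $L$ is numerically the restriction of $k'H-b'F$, where $k'=k+n-1$ and $b'=b-(s+2\gamma-2)$. Hence
$$\ell_i=(k')^{i-1}(k'd-ikb').$$
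From $\ell_1>0$ we get $k=O(d)$. Then $b=O(d)$, and
$$\ell_i=k^i(d-ib)+O(d^i).$$
Now (1.2) gives $k\geq cd$, and then (1.8) gives
\begin{equation}
d-nb=O(1).\tag{1.14}
\end{equation}
It follows that $k=(n+1)d/(ns)+O(1)$, and that
$$w=\Big(\frac{n+1}{s}\Big)^{n-1}\frac{d^n}{n^n}+O(d^{n-1}).$$
As $(n+1)/(n+2)<1-\epsilon$, inequality (1.11) forces $s=n+1$. So $V$ is a rational normal scroll whose degree equals its dimension, and which is not a cone. This means that $V$ is the Segre variety $\PP^1\times\PP^n$.

On $V$, the divisor $X$ has bidegree $(a,k)$, where $a=k-b\geq0$ and $d=a+nk$. By (1.14), $(n+1)a=d-nb$ is bounded. Here $M=\cO_V(X)|_X$ and $\kappa=K_V|_X$, so
$$u=(n+1)ak^n,\qquad v=2k^n+O(k^{n-1}).$$
Substituting in (1.7), we get $(n+1)a\leq2r\epsilon+O(1/d)$. Therefore $a=0$, and $X=\PP^1\times Y$ for a smooth hypersurface $Y\subset\PP^n$ of degree $k$.
\end{proof}

\begin{proof}[Proof of Corollary]
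We apply the Theorem to $K^n$, to $\chi(\omega_X)=(-1)^n\chi(\cO_X)$, and to $c_n(\Omega^1_X)=(-1)^ne(X)$. On $\PP^1\times Y$ these invariants are equal to $-2nK_Y^{n-1}$, $-\chi(\omega_Y)$ and $2(-1)^ne(Y)$. For a smooth hypersurface $Y\subset\PP^n$ of degree $k$ we have
$$K_Y^{n-1}=k(k-n-1)^{n-1},\qquad\chi(\omega_Y)=\binom{k-1}{n}-(-1)^n,$$
$$e(Y)=n+1+\frac{(1-k)^{n+1}-1}{k}.$$
The stated bounds follow.
\end{proof}

\noindent{\bf Remark.} (i) It is essential that $H$ embeds $X$. Let $X$ be the blow-up at the vertex of the cone over a smooth hypersurface of degree $d$ in $\PP^n$. Then $H$ is base point free and birational, and $H^n=d$. However $K^n=-2nd^n+O(d^{n-1})$, which violates the bound of the Corollary by a factor tending to $n^n$.

(ii) Formula (1.6) holds for any rational combination $\Phi$ of Chern numbers, in the form $\Phi(X)=\alpha u-\beta v+O(d^{n-1})$. The Theorem concerns invariants for which $0<\alpha\leq\beta\leq n\alpha$. The two extreme cases are $c_n(\Omega^1_X)$ and $K^n$, which is why (1.9) and (1.10) control all the others.

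(iii) Some assumption on $d$ is necessary: for instance, $\PP^3$ with $d=1$ violates the bound on $K^3$. The integer $d_0(n)$ does not depend on the ambient space, but we have not computed it. When $n$ divides $d$, the Theorem gives the exact minimum of $\Phi$ on $\cX(n,d)$. When $n$ does not divide $d$, part (c) improves the leading coefficient of the bound, but we do not determine the exact minimum.

\end{document}
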